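\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf On non-existence of waveless flows under a sluice gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two results are proved for steady, two-dimensional, irrotational gravity flows under a vertical sluice gate whose opening is small compared with the total head. (i)~The upstream free surface cannot become flat at infinity, and so the classical sluice-gate problem has no solution. (ii)~The upstream waves are exponentially small in the mean square, and the exact exponent is found. The free surfaces are not assumed to be monotonic, periodic or nearly flat.
\end{abstract}

\section{Introduction}

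We study the steady flow of a heavy ideal fluid under a vertical gate in a horizontal channel. In the classical description, a uniform subcritical stream arrives from infinity, its surface rises to a stagnation point on the gate, and a supercritical jet leaves the lower edge. This configuration underlies the analysis of Benjamin \cite{B} and computations such as \cite{FS}.

Whether such a flow exists has remained an open question. The existence theorem of Budden and Norbury \cite{BN} concerns a model with rigid upstream boundaries. Keeping both surfaces free, Vanden-Broeck \cite{V} found numerically a train of upstream waves, which violates the radiation condition. Binder and Vanden-Broeck \cite{BV} concluded from computations and weakly nonlinear theory that this condition cannot be met (see \cite{BV2} for the effect of additional disturbances). However, the computed waves become invisible as the opening decreases, and weakly nonlinear theory does not apply there. To our knowledge, non-existence has not been proved for any range of openings. The non-existence theorem of Kozlov, Lokharu and Wheeler \cite{KLW} for subcritical flows requires the whole upper boundary to be free.

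Here we settle the question for all sufficiently small openings and determine the size of the waves. The mechanism is the Stokes phenomenon. It is known from formal low-speed asymptotics for steps \cite{CV}, ships \cite{TCV} and line sources \cite{LMC}.

\subsection{Statement of the problem}

Units are chosen so that the gravity acceleration and the total head are equal to one. The bottom is $y=0$ and the gate is $\{x=0,\ a\le y\le1\}$, where $a\in(0,1)$ is the opening. The water occupies
\[
\Omega=\{x\ne0,\ 0<y<\eta(x)\}\cup\{x=0,\ 0<y<a\}.
\]
The stream function $\psi$, the profile $\eta>0$ and the rate of flow $Q>0$ satisfy
\begin{align}
&\psi_{xx}+\psi_{yy}=0\quad\mbox{in }\Omega;\label{p1}\\
&\psi=0\ \mbox{ on the bottom},\qquad \psi=Q\ \mbox{ on the rest of }\partial\Omega;\label{p2}\\
&|\nabla\psi|^2+2y=2\quad\mbox{for }y=\eta(x),\ x\neq0.\label{p3}
\end{align}

\subsection{Main results}

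For small $Q$, the subcritical stream has depth $H$, the root of $Q^2/H^2+2H=2$ close to one. The upstream flow force and the flow force of this stream are
\[
S=\int_0^{\eta(x)}\Big[1-y+\frac{\psi_y^2-\psi_x^2}{2}\Big]\D y\quad(x<0),
\qquad S_+=H-\frac{H^2}{2}+\frac{Q^2}{2H}.
\]
The first quantity does not depend on $x$. The difference $R=S_+-S$ is the wave resistance in the sense of Benjamin and Lighthill \cite{BL}.

We consider classical solutions with the usual stagnation point on the gate. No asymptotic behaviour is prescribed at either infinity.

\vspace{1mm}
\noindent{\sc Conditions (A).} The gradient of $\psi$ is bounded and continuous on $\bar\Omega$. The profile is of class $C^2$ on $(-\infty,0]$ and on $(0,\infty)$, with $\eta(0)=1$, $\eta'(0)=0$ and $\eta(+0)=a$.

\vspace{1mm}
\noindent{\sc Theorem 1.} {\it There exists $a_0>0$ such that the following assertions hold for solutions of problem \eqref{p1}--\eqref{p3} that have $a<a_0$ and satisfy conditions {\rm(A)}.

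$(1)$ We have $R>0$, and $\eta(x)$ has no limit as $x\to-\infty$. In particular, the upstream surface has infinitely many crests and troughs.

$(2)$ As $a\to0$, uniformly over all such solutions,
\[
\frac Qa\to\frac{\sqrt2\,\pi}{\pi+2}\qquad\mbox{and}\qquad a^2\log R\to-\Big(1+\frac2\pi\Big)^2 .
\]
Moreover, the upper and lower limits of $X^{-1}\int_{-X}^0(\eta-H)^2\,\D x$ as $X\to\infty$ are both equal to $(2+o(1))R$.}

\vspace{1mm}

The first limit in (2) corresponds to Kirchhoff's contraction coefficient $\pi/(\pi+2)$ for a weightless jet. Below, $\ep=Q^2$ and $a$ is small. The letter $C$ denotes absolute constants, and $o(1)$ refers to $a\to0$ and is uniform over solutions.

\subsection{The conformal transform}

Put $z=x+\I y$ and $w=\psi_y+\I\psi_x$. Let $\zeta=\alpha+\I\sigma$ map $\Omega$ conformally onto $0<\sigma<1$, preserving both ends and the point $\I$. Then $Q\sigma=\psi$, since these bounded harmonic functions have the same boundary values. Hence $w=Q\,\D\zeta/\D z$. By Hopf's lemma and \eqref{p3}, the only zero of $w$ in $\bar\Omega$ is $z=\I$. The maximum principle gives $\Re w\ge0$. By Lewy's theorem \cite{L}, a free surface is analytic away from stagnation points, and $w$ continues analytically across it.

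We introduce the variable $t$ in the half-strip $\Pi=\{\Re t<0,\ 0<\Im t<1\}$ by
\[
\zeta=-\frac2\pi\log\Big(-\sinh\frac{\pi t}{2}\Big),\qquad V(t):=\frac{\D\zeta}{\D t}=-\coth\frac{\pi t}2 .
\]
The bottom and the upstream surface become the horizontal sides of $\Pi$. The gate becomes $[\I\tau,\I]$ for some $\tau\in(0,1)$, and the downstream surface becomes $(0,\I\tau)$. Reflections in the bottom and the gate extend $z$, $w$ and
\[
J=\frac{\D z}{\D t}=\frac{QV}{w}
\]
holomorphically to $\Sigma=\{|\Im t|<1\}\setminus[-\I\tau,\I\tau]$. In $\Sigma$ we have $J\ne0$ and $|\arg J|\le\pi$. Also, $|w|\le\sqrt2$ by \eqref{p3} and the maximum principle.

The even extension of the upstream profile is of class $C^2$. By the Kellogg--Warschawski theorem \cite[Ch.~3]{P}, $J$ is therefore continuous and non-zero at $t=\I$. We put $c=J(\I)>0$.

We write $t=s+\I(1-d)$, so that $\Gamma=\{d=0\}$ is the upper side of $\Sigma$. Let $r=\min\{1,|t-\I|\}$. Then $|V|$ is comparable with $r$ when $0\le d\le1$ and $|t|\ge1/2$. On $\Gamma$ we put $T=|V|$, $P=|w|^2/\ep$ and $Y=1-y$. These are even functions of $s$, and \eqref{p3} gives
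\begin{equation}
P=\frac{T^2}{|J|^2},\qquad Y=\frac{\ep P}2,\qquad \ep P_s=-2\Im J .\label{bern}
\end{equation}

\section{Proof of Theorem 1}

In \S\,2.1 we show that every solution is close, up to the free surface, to the flow into a sink at the foot of the gate. In \S\,2.2 we continue Bernoulli's equation into the water and compare two of its solutions near the sink. Their difference is carried upstream in \S\,2.3.

\subsection{Auxiliary propositions}

\noindent{\sc Proposition 1.} {\it We have $a/C\le Q\le\sqrt2\,a$ and $\tau\le Ca$. Furthermore, $\eta\le Ca$ for $x>0$, and $Y\le CQ^{2/3}r^{4/3}$ on $\Gamma$.}

\vspace{1mm}
{\it Proof.} Integration across the opening gives $Q\le\sqrt2\,a$. Let $M=\Im\int w^2\,\D z$, normalised to vanish on the bottom. Since $w^2\D z=Qw\,\D\zeta$, we have $|M|\le\sqrt2\,Q$. Along a free surface
\begin{equation}
\D M=-|w|^2\,\D y=\D(1-y)^2 .\label{M}
\end{equation}
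Hence $1-\eta\le CQ^{1/2}$ upstream and $|\eta-a|\le CQ$ downstream.

For a smooth function $b(\alpha)\ge0$ with compact support downstream, Green's formula gives
\[
\int b\,(y_\sigma-y)\big|_{\sigma=1}\,\D\alpha=-\iint\sigma\,y\,b''\,\D\alpha\,\D\sigma .
\]
On the left, $y_\sigma\le Q/|w|\le Q$. Dilating $b$ indefinitely, we obtain $\inf_{x>0}\eta\le Q$, and so $a\le CQ$.

By reflection from $x<0$, the function $t(z)$ extends to the annulus $a<|z|<1/2$. It is odd and preserves each quadrant. Thus $\log(t/z)$ is single-valued and its imaginary part is at most $\pi/2$ in modulus. Its Laurent series shows that its oscillation on $2a\le|z|\le1/4$ is at most $C$. On $|z|=1/4$ we have $|t|\le C$, because $t$ is odd and $|\Im t|<1$. Therefore $\tau<|t(2\I a)|\le Ca$.

Finally, $K=\sup_\Sigma|w|\,|V|^{-2/3}$ is finite. By the maximum principle, either $K\le Ca^{2/3}$ or $K$ is the supremum over $\Gamma$. We have $|\nabla_tM|\le QK|V|^{5/3}$. Integrate this along $\Gamma$ if $-1\le s<0$. If $s<-1$, integrate from $\I$ to $s+\I$ through the points $-1+\I$, $-1$ and $s$, noting that the bottom contributes nothing. By \eqref{M},
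\[
|w|^4=4Y^2\le CQKr^{8/3}\quad\mbox{on }\Gamma.
\]
Hence $K\le CQ^{1/3}$ in both cases, which proves the last inequality. \hfill$\Box$

\vspace{2mm}
\noindent{\sc Proposition 2.} {\it Let $Y\le Br^\kappa$ on $\Gamma$, where $B\ge\ep$ and $\kappa\in\{4/3,\,2\}$. Then for $0<d\le1$ and $|t|\ge1/2$,
\begin{equation}
|c-1|\le CB,\qquad |J-c|\le CBr^\kappa/d,\qquad |1-y-cd|\le CBr^\kappa .\label{out}
\end{equation}
For $Ca\le|t|\le1/2$,
\begin{equation}
|J-1|+|y-\Im t|/|t|\le C\big(B+a^2/|t|^2\big).\label{in}
\end{equation}}

{\it Proof.} Write $y=\Im t-y_0+y_1$, where $y_0$ is bounded and harmonic in $|\Im t|<1$ and equals $\pm Y$ on $\Im t=\pm1$. The function $y_1$ vanishes on these lines and on the real axis, and it is $O(a)$ on the slit. Comparison with the harmonic measure of a half-circle of radius $O(a)$ gives $|y_1|\le Ca^2/|t|$ for $|t|\ge Ca$. Interior estimates now yield \eqref{in}. They also give $|J-1|+|y-\Im t|\le CB$ for $d\ge1/2$ and $|t|\ge1/2$.

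For $d\le1/2$ we have $1-y=d+{\cal P}Y+y_2$, where ${\cal P}$ is the Poisson integral for the half-plane $d>0$. The remainder $y_2$ vanishes on $\Gamma$, and so its first and second derivatives are $O(B)$ by reflection. With $u=t-\I$, this gives
\[
c=1+\frac1\pi\int\frac{Y(p)}{p^2}\,\D p+O(B),\qquad
J-c=\frac1\pi\int Y(p)\Big[\frac1{(p-u)^2}-\frac1{p^2}\Big]\D p+O(Br),
\]
\[
1-y-cd=\frac d\pi\int Y(p)\Big[\frac1{|p-u|^2}-\frac1{p^2}\Big]\D p+O(Brd).
\]
If $|u|\ge1$, then \eqref{out} follows directly. If $|u|<1$, we estimate the two terms of each kernel separately for $|p|\le2|u|$. For $|p|>2|u|$ we use that $Y$ is even and that the even parts of the kernels are $O(|u|^2p^{-4})$. This proves \eqref{out}. \hfill$\Box$

\vspace{2mm}

The next proposition excludes short steep waves, including those arbitrarily close to the stagnation point. Its proof uses the flow force flux function of \cite{KLW}, with the uniform stream replaced by the sink flow. The final step is a Liouville argument related to the deep-water non-existence results \cite{H,IT}.

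\vspace{1mm}
\noindent{\sc Proposition 3.} {\it Estimate \eqref{in} holds with $B=C\ep$. Moreover, $J=1+o(1)$ uniformly for $|\Im t|\le1$, $|t|\ge1/2$.}

\vspace{1mm}
{\it Proof.} The number $\mu=\sup_\Sigma|J|^{-2}$ is finite, and $|J|^{-1}\le C\tau/Q\le C$ on the slit. Proposition~2 applies with both
\begin{equation}
(\kappa,B)=(4/3,\,CQ^{2/3})\qquad\mbox{and}\qquad(\kappa,B)=(2,\,C\ep\mu).\label{two}
\end{equation}
The first choice gives $c=1+o(1)$ and $\mu\ge1/2$. We define
\[
\Phi(t)=\Im\int_{\I}^t\frac{V^2(J-c)^2}{J}\,\D t\quad\mbox{in }\Pi,\qquad
\Delta=c^2P-T^2,\qquad I(s)=\int_0^s\Delta\,\D(T^2).
\]
By \eqref{bern}, $\Phi_s=-\Delta\Im J=\ep\Delta P_s/2$ on $\Gamma$. Hence
\begin{equation}
\Phi=\frac{\ep}{4c^2}\,(\Delta^2+2I)\quad\mbox{on }\Gamma,\ s\le0.\label{flux}
\end{equation}

{\it Step 1: bounds for $\Phi$.} Fix $s<0$ and write $r$ for $r(s+\I)$. We join $\I$ to $s+\I(1-r/2)$ by a path $\gamma_s$. It is a segment if $s\ge-1$. Otherwise it is the polygonal line through $-1+\I/2$, $-1$ and $s$.

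The bottom does not contribute to $\Phi$. On the rest of $\gamma_s$ we estimate one factor $J-c$ by each choice in \eqref{two}. This gives $|\Phi|\le CQ^{2/3}\ep\mu r^4$ at the end of $\gamma_s$.

Put $d_0=C_0\ep\mu r^2$ with a large absolute constant $C_0$, and suppose that $d_0\le r/2$. We continue vertically towards $\Gamma$. For $d\ge d_0$, \eqref{out} gives $|J|\ge1/2$ and
\begin{equation}
|\Phi|\le C\ep\mu r^4\big(Q^{2/3}+\ep\mu r^2/d\big),\qquad d_0\le d\le r/2.\label{deep}
\end{equation}
For $d\le d_0$ we use $\Phi_d=-\Re[V^2(J-2c+c^2/J)]$. Here $V^2=T^2+O(rd)$, $|J|\le Cd_0/d$ and $|J|^{-1}\le\sqrt\mu$. The integral of $\Re J$ is an increment of $y$, which is $O(d_0)$ by \eqref{out}. Therefore
\begin{equation}
|\Phi|\le C\ep\mu^{3/2}r^4,\qquad 0\le d\le r/2.\label{layer}
\end{equation}

{\it Step 2: $\mu\le C$.} If $\mu$ is large, the maximum principle provides $s<0$ with $P\ge\mu T^2/2$. At this point $\ep\mu r^2\le CY\le CQ^{2/3}r$, and so $d_0\le r/2$. Since $\Delta\ge-T^2$ everywhere, we have $2I\ge-T^4$. Now \eqref{flux} and \eqref{layer} give $\mu^2\le C\mu^{3/2}$. This proves the first assertion. It also shows that \eqref{deep} and \eqref{layer} hold for every $s<0$.

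{\it Step 3: a lower bound for $I$.} We have $\Delta=T^2(c^2|J|^{-2}-1)\ge-2T^2\log|J/c|$, whence
\[
I(s)\ge-\Re\int_{\I}^{s+\I}\log(J/c)\,\D(V^4).
\]
We deform the contour into $\gamma_s$ followed by the vertical segment. On $\gamma_s$ the logarithm is $O(\ep)$ and the variation of $V^4$ is $O(r^4)$. On the vertical segment
\[
|\log(J/c)|\le C|J-c|^{1/2}\le C(\ep r^2/d)^{1/2},
\]
because $1/J$ and $\arg J$ are bounded. Hence $I\ge-C\ep^{1/2}r^4$.

{\it Step 4: passage to the limit.} Take any sequence of solutions with $a\to0$ and any points $s_n<0$. Put $T_n=T(s_n)$, $t=s_n+\I+\ep T_n^2u$ and $\hat d=-\Im u$.

By \eqref{bern}, $|(P^{3/2})_s|\le3T/\ep$. Along a subsequence, therefore, $\Delta/T_n^2$ converges locally uniformly on the real $u$-axis to a bounded function $\hat\Delta$. Likewise $I/T_n^4$ converges to a constant $\hat I$, and $\hat I\ge0$ by Step~3.

By \eqref{layer} and \eqref{out}, the harmonic functions $4c^2\Phi/(\ep T_n^4)$ and $(1-y-cd)/(\ep T_n^2)$ are bounded by an absolute constant on expanding half-discs. Their limits are consequently
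\[
\hat\Phi={\cal P}(\hat\Delta^2)+2\hat I\qquad\mbox{and}\qquad\tfrac12(1+{\cal P}\hat\Delta).
\]
By \eqref{deep}, $\hat\Phi\le C/\hat d$ for large $\hat d$, and so $\hat I=0$. The limit $\hat J$ of $J$ satisfies
\[
|\hat J-1|=\tfrac12|\nabla{\cal P}\hat\Delta|\le C\,{\cal P}|\hat\Delta|/\hat d\le C\hat\Phi^{1/2}/\hat d .
\]
Thus, for large $\hat d$,
\[
|\nabla\hat\Phi|=4|\hat J-1|^2/|\hat J|\le C\hat\Phi/\hat d^{\,2}.
\]
Since $\hat\Phi\to0$ as $\hat d\to\infty$, Gronwall's inequality shows that $\hat\Phi=0$. Hence $\hat\Delta=0$ and $\hat J=1$.

It remains to reach the boundary. On bounded intervals of the real $u$-axis, $\log|J|$ is now uniformly Lipschitz and tends to zero. Subtract from $\log J$ the Schwarz integral of a cut-off of these boundary values; this integral tends to zero uniformly. The remainder extends by reflection and has a bounded imaginary part. It tends to zero for $\hat d>0$, and hence also at $u=0$.

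Thus $J=1+o(1)$ uniformly on $\Gamma$. Estimate \eqref{in} and the maximum principle for $1/J-1$ complete the proof. \hfill$\Box$

\vspace{2mm}

To relate $R$ to the profile we put
\[
h(\alpha)=y|_{\sigma=1}-H,\qquad k(\alpha)=\frac\pi4\operatorname{sech}^2\frac{\pi\alpha}2,
\]
and note that $\int k=1$.

\vspace{1mm}
\noindent{\sc Proposition 4.} {\it For $\alpha<0$,
\begin{equation}
(1+O(Q))\,(k*h^2)(\alpha)=2R+O(\E^{\pi\alpha}).\label{conv}
\end{equation}
In particular, $R\ge0$.}

\vspace{1mm}
{\it Proof.} Consider the flux function of \cite{KLW},
\[
\Psi=\Im\int(w-Q/H)^2\,\D z=M-2Q\psi/H+Q^2y/H^2 .
\]
It is harmonic, is bounded by $C$ and vanishes on the bottom. On the upstream surface $M=2S-2\eta+\eta^2$, and so $\Psi=h^2-2R$ there.

For a bounded harmonic function in $0<\sigma<1$ that vanishes at $\sigma=0$, the $\sigma$-derivative at $\sigma=0$ is the convolution of $k$ with its values at $\sigma=1$. Applying this to $y-H\sigma$ and to $\Psi$, we find, with $w$ evaluated on the bottom,
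\[
k*h=\frac Qw-H,\qquad k*\Psi|_{\sigma=1}=\frac Qw\Big(w-\frac QH\Big)^2=\frac{Qw}{H^2}\,(k*h)^2 .
\]
Since $(k*h)^2\le k*h^2$ and $k(\alpha)\le C\E^{-\pi|\alpha|}$, this gives \eqref{conv}. \hfill$\Box$

\subsection{Continuation of Bernoulli's equation}

As in \cite{L}, we regard Bernoulli's condition as a differential equation in the complex domain. On $\Gamma$ we have $\bar J=V^2/(JP)$. By \eqref{bern}, $D=P$ therefore solves
\begin{equation}
\ep D_t=\I\Big(J-\frac{V^2}{JD}\Big),\label{abel}
\end{equation}
whose coefficients are holomorphic in $\Sigma$. We put
\[
\chi=\int_0^t\frac{\D t}{V^2}=t-\frac2\pi\tanh\frac{\pi t}2,\qquad D=V^2\rho .
\]
Then \eqref{abel} becomes
\begin{equation}
\ep\rho_\chi=\I\Big(J-\frac1{J\rho}\Big)-\ep\pi V(V^2-1)\rho.\label{rho}
\end{equation}

The function $\chi$ maps $\Pi$ conformally onto $\{\Im\chi<1\}$ with the closed third quadrant removed. The upper side goes onto the whole line $\Im\chi=1$, and $\Re\chi\to+\infty$ as $s\to-0$. Reflection in the vertical side of $\Pi$ extends $t(\chi)$ to
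\[
G_+=\{\Im\chi\le1\}\setminus(-\infty,0].
\]
Reflection in the bottom gives a second branch on
\[
G_-=\{-1<\Im\chi\le1\}\setminus[0,\infty).
\]
The two branches coincide for $\Im\chi>0$. On both of them
\begin{equation}
\chi\sim\pi^2t^3/12,\qquad V^3\sim-2/(3\pi\chi)\qquad\mbox{as }t\to0.\label{zero}
\end{equation}
Thus $|\chi|\ge\ep$ implies $|t|\ge\ep^{1/3}/C\gg a$. By Proposition~3, $J=1+o(1)$ uniformly for such $\chi$.

Fix a small $\beta>0$. From now on $a$ is small depending on $\beta$, and $C_\beta$ denotes constants depending only on $\beta$. By \eqref{zero}, there is $L=L(\beta)\ge10$ with the following property. For $|\chi|\ge L\ep$ and $|\rho-1|\le\beta$, the right-hand side of \eqref{rho} differs from $\I(1-1/\rho)$ by at most $\beta/4$.

We call a path {\it ascending} if it avoids the disc $|\chi|<L\ep$ and its direction $\E^{\I\theta}$ always satisfies $\pi/4\le\theta\le3\pi/4$. Along such a path, at any point where $|\rho-1|=\beta$, the derivative of $\ep|\rho-1|^2/2$ is at most
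\[
\beta^2\big[\Re(\I\E^{\I\theta}/\rho)+1/4\big]<0 .
\]
Hence a solution that initially satisfies $|\rho-1|\le\beta$ continues along the whole path with the same bound.

Ascending paths are graphs over $\Im\chi$. Two of them that have the same ends and pass the disc on the same side are homotopic through their convex combinations. The following solutions of \eqref{abel} are therefore single-valued.

\begin{itemize}
\item For $\xi\le0$, the solution $D_\xi$ has $\rho=1$ at $\xi-\I/2$. It is continued in $G_-$ along ascending paths passing to the left of the disc.
\item The solution $D_*$ is a subsequential limit, as $n\to\infty$, of the solutions with $\rho=1$ at $-\I n$. These are continued in $G_+$ along ascending paths passing to the right of the disc.
\end{itemize}

We need two facts about the difference $\delta$ of two solutions. First, $\ep\delta_\chi=\I\delta/(J\rho_1\rho_2)$. As long as $|\rho_j-1|\le2\beta$, it follows that along a vertical segment
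\begin{equation}
|\delta(\chi+\I l)|=|\delta(\chi)|\exp[-(1+O(\beta))\,l/\ep].\label{decay}
\end{equation}
Second, if $\delta=D-P$ on $\Gamma$, then $\ep\delta_s=\I\bar J\delta/D$. Either $\delta$ vanishes identically, or it has no zeros and
\[
\Big(\log\delta+\frac\delta P\Big)_s=\frac{\I\bar J}{\ep P}-\frac{\delta P_s}{P^2}.
\]
Taking real parts and using \eqref{bern}, we obtain
\begin{equation}
\Big[\log\big(|\delta|\sqrt P\,\big)+\frac{\Re\delta}{P}\Big]_s=-\frac{\Re\delta}{P}\,\frac{P_s}{P}.\label{action}
\end{equation}

\noindent{\sc Proposition 5.} {\it We have $D_*=P$ for $\Im\chi=1$, $\Re\chi\ge0$.}

\vspace{1mm}
{\it Proof.} By \eqref{bern}, $1-\eta$ is asymptotic to a positive multiple of $x^2$ as $x\to-0$. Thus $\eta''(0)<0$, and $P$ tends to zero monotonically as $s\to-0$.

The difference $\delta=D_*-P$ satisfies $|\delta|\le3\beta P$ by Proposition~3. If $\delta$ does not vanish identically, integration of \eqref{action} gives
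\[
\big|\log(|\delta|\sqrt P\,)\big|\le{\rm const}+3\beta|\log P|\quad\mbox{near }s=0.
\]
For $\beta<1/6$ this forces $|\delta|\to\infty$, which contradicts $|\delta|\le3\beta P$. \hfill$\Box$

\vspace{2mm}

Next we compare $D_*$ and $D_0$ near the sink. The idea of detecting an exponentially small effect through an inner equation at a singularity is that of Kruskal and Segur \cite{KS}. Recurrences like the one below appear in \cite{CV,TCV}.

\vspace{1mm}
\noindent{\sc Proposition 6.} {\it At $\chi=\I$ we have $|D_0-P|=\exp[-(1+O(\beta))/\ep]$.}

\vspace{1mm}
{\it Proof.} Let $\rho_*$ and $\rho_0$ correspond to $D_*$ and $D_0$. It suffices to prove that
\begin{equation}
|\rho_*-\rho_0|\ge1/C_\beta\quad\mbox{at }\chi=3\I L\ep.\label{gap}
\end{equation}
Indeed, $|V|^2$ is of order $\ep^{-2/3}$ at this point. The assertion then follows from Proposition~5 and from \eqref{decay} on the segment $[3\I L\ep,\I]$.

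Suppose that \eqref{gap} fails, so that the difference tends to zero along a sequence of solutions with $a\to0$. Put $X=\chi/\ep$. By Montel's theorem, a subsequence of $\rho_*$ converges to a function $f_+$ on
\[
\{\Im X<-L\}\cup\{\Re X>L\}\cup\{\Im X+\Re X>2L\}.
\]
Likewise, $\rho_0$ converges to a function $f_-$ on the mirror image of this set in the imaginary axis. By \eqref{rho} and \eqref{zero}, both limits satisfy $|f-1|\le\beta$ and
\begin{equation}
f'=\I\Big(1-\frac1f\Big)+\frac{2f}{3X}.\label{inner}
\end{equation}

In $\Im X<-L$ a non-zero difference of two such solutions grows exponentially downwards, and so $f_+=f_-$ there. They also coincide at $3\I L$ by assumption, and hence throughout $\Im X>2L+|\Re X|$. Together they define a bounded, single-valued holomorphic function in $|X|>4L$.

This function has a convergent expansion $\sum_{n\ge0}c_n(\I/X)^n$. Substitution into \eqref{inner} gives
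\[
c_0=1,\qquad c_{n+1}=\Big(\frac n2+\frac23\Big)\sum_{j=0}^nc_jc_{n-j}.
\]
All $c_n$ are positive, and $c_{n+1}\ge nc_n$ for $n\ge1$. The series therefore diverges, which is a contradiction. \hfill$\Box$

\subsection{Completion of the proof}

{\it Transfer upstream.} Let $\xi\in\{0,-\frac14,-\frac12,\dots\}$. Both $D_\xi$ and $D_{\xi-1/4}$ are defined and bounded by $C$ on the segment $\Re\chi=\xi-1/4$, $-1/4\le\Im\chi\le1$. By \eqref{decay}, they differ by at most $\E^{-1.2/\ep}$ at its upper end.

On the part $\Re\chi\le0$ of the surface, $P$ lies between two positive absolute constants and $|P_s|\le C/\ep$. Suppose that $|D_\xi-P|\le\E^{-1/(2\ep)}$ at $\xi+\I$. Then \eqref{action} shows that $|D_\xi-P|\sqrt P$ changes by a factor $1+O(\E^{-1/(3\ep)})$ between $\xi+\I$ and $\xi-1/4+\I$.

We start from Proposition~6 and apply these two estimates alternately $O(1/\ep)$ times. For $\xi\ge-30/\ep$ this yields
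\begin{equation}
|D_\xi-P|=\exp[-(1+O(\beta))/\ep]\quad\mbox{for }\Im\chi=1,\ \ \xi-\tfrac14\le\Re\chi\le\xi.\label{far}
\end{equation}

{\it The far field.} Now let $-30/\ep\le\Re\chi\le-10/\ep$, and choose $\xi$ according to $\Re\chi$ as in \eqref{far}. In this zone $V=1$ and $\zeta-\chi$ is a real constant, both up to $O(\E^{-30/\ep})$. We put
\[
A=\sqrt{2R}+\E^{-2/\ep},\qquad W=V/J=\D\zeta/\D z .
\]
By \eqref{conv}, $k*h^2\le CA^2$ here. The Poisson formula for $y-H\sigma$ then gives $|W^2-H^{-2}|\le C_\beta A$ for $|\Im\chi|\le1-\beta/2$.

Equation \eqref{abel} can be written as $\ep D_\chi=\I(J/\rho)(D-W^2)$. Integrating it upwards from $\Im\chi=-1/4$, we obtain
\begin{equation}
|D_\xi-H^{-2}|\le C_\beta A+\E^{-1.2/\ep}\quad\mbox{for }1-\beta\le\Im\chi\le1-\beta/2.\label{slow}
\end{equation}

We continue $P$ downwards as a solution of \eqref{abel}. By \eqref{decay} and \eqref{far}, it stays close to $D_\xi$ for $1-\beta\le\Im\chi\le1$. Hence it is holomorphic in this strip, and there
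\begin{equation}
|P-D_\xi|=\exp[-(1+O(\beta))/\ep].\label{fast}
\end{equation}
Since $P$ is real on $\Im\chi=1$, it extends by reflection to $|\Im\chi-1|\le\beta$.

We apply the maximum principle in this long rectangle, using \eqref{slow} and \eqref{fast} on its horizontal sides. For $|\Re\chi+20/\ep|\le5/\ep$ the vertical sides contribute only $O(\E^{-1/(\beta\ep)})$. For these $\chi$, therefore,
\begin{equation}
|P-H^{-2}|\le E:=C_\beta A+\exp[-(1-C\beta)/\ep].\label{E}
\end{equation}

{\it The upper bound for $R$.} On the surface $P-H^{-2}=-2h/\ep$, and so $|h|\le\ep E$ on the interval where \eqref{E} holds. Formula \eqref{conv} at the midpoint of this interval gives $A\le C\ep E+2\E^{-2/\ep}$. Absorbing the term $C_\beta\ep A$, we conclude that
\begin{equation}
A,\,E\le\exp[-(1-C\beta)/\ep].\label{upper}
\end{equation}

{\it The lower bound for $R$.} Consider $g=P-H^{-2}$ in the disc of radius $\beta$ about $\chi_0=-20/\ep+\I$. There $|g|\le E$, and the integral of $|g|^2$ over the horizontal diameter is at most $CA^2/\ep^2$. Cauchy's estimate for $g'$ then gives $|g|^3\le C_\beta EA^2/\ep^2$ on the middle half of this diameter. By the two-constants theorem,
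\[
|g(\chi_0-\I\beta/2)|\le C_\beta(A/\ep)^\nu E^{1-\nu}.
\]
Here $\nu\in(0,1)$ does not depend on $\beta$, because harmonic measure is invariant under scaling. On the other hand, \eqref{slow} and \eqref{fast} give
\[
|g(\chi_0-\I\beta/2)|\ge\exp[-(1+C\beta)/\ep]-C_\beta A.
\]
Together with \eqref{upper}, these inequalities imply $A\ge\exp[-(1+C\beta)/\ep]$ with a larger absolute constant $C$. Since $\beta$ is arbitrary,
\begin{equation}
R=\exp[-(2+o(1))/Q^2]>0.\label{R}
\end{equation}

{\it Assertion $(1)$.} Suppose that $\eta\to\eta_\infty$ as $x\to-\infty$. Then $\D z/\D\zeta\to\eta_\infty$ inside the strip. By Proposition~3, the harmonic function $\log|\D z/\D\zeta|$ is bounded in $\{\alpha<-1,\ |\sigma|<1\}$. Its boundary values tend to $\log(Q/\sqrt{2-2\eta_\infty})$. Hence $Q^2/\eta_\infty^2+2\eta_\infty=2$. Since $\eta_\infty$ is close to one, it equals $H$. Then $R=0$ by \eqref{conv}, which contradicts \eqref{R}.

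{\it Assertion $(2)$.} The formula for the mean square follows by averaging \eqref{conv}, because $\D x/\D\alpha=1+o(1)$ far upstream. In view of \eqref{R}, it remains to find the limit of $Q/a$.

Along a subsequence, $Q/a\to Q_0>0$ and $\tau/a\to\tau_0$. Also $w|_{t=au}$ converges to a bounded holomorphic function $w_0(u)$ outside $[-\I\tau_0,\I\tau_0]$. By \eqref{in}, $w_0\sim-2Q_0/(\pi u)$ at infinity. Hence $\tau_0>0$ by Liouville's theorem, and $w_0$ has no zeros by Hurwitz's theorem.

Since $\arg w$ is bounded in the left half of $\Sigma$, the function $\log(\sqrt2/|w|)$ is there the Poisson integral of its boundary values. It is therefore bounded near the slit, on which it is $O(a)$. By the maximum principle its limit vanishes on the slit, and so this limit is the Green function with pole at infinity:
\[
|w_0|=\sqrt2\,\tau_0\big/\big|u+\sqrt{u^2+\tau_0^2}\,\big|.
\]
Comparison at infinity gives $Q_0=\sqrt2\,\pi\tau_0/4$.

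On the gate, where $u=\I p$, it follows that $J=Q|V|/|w|$ converges boundedly to $\frac12\big(1+\sqrt{1-\tau_0^2/p^2}\,\big)$. We integrate $J$ upwards from the edge of the gate, where $y=a$. Using \eqref{in} for large $p$, we obtain
\[
1=\tau_0+\frac12\int_{\tau_0}^\infty\Big(1-\sqrt{1-\tau_0^2/p^2}\,\Big)\D p=\frac{\pi+2}4\,\tau_0 .
\]
Thus $Q_0=\sqrt2\,\pi/(\pi+2)$, and Theorem~1 is proved. \hfill$\Box$

\section{Concluding remarks}

The hydraulic theory of a sluice gate identifies the upstream flow force with that of the subcritical stream. For small openings, Theorem~1 shows that this identification is never exact, although its error is smaller than every power of the opening. If $F$ is the Froude number of the supercritical stream with the same rate of flow and total head, then $Q^{-2}=(2+F^2)^3/(8F^2)$. The root-mean-square amplitude of the upstream waves is therefore $\exp[-(1+o(1))F^4/8]$. This explains why the upstream surfaces computed in \cite{V} look flat for large $F$.

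The result has three limitations. First, the constant $a_0$ comes from compactness arguments and is not explicit. Non-existence for the remaining openings is supported by \cite{V,BV}, but it is not proved here. Second, assertion (2) is an a priori statement about all solutions, and we do not construct the flows with waves that were found numerically. Third, regularity at the stagnation point is used essentially in Proposition~5. Flows with a vortex or a breaking zone next to the gate lie outside the model.

\end{document}
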